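\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{{\rm Aut}}

\title{A short proof that a shift of slow growth has amenable automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sigma)$ be a subshift with complexity function $P_X(n)$. Cyr and Kra proved that its automorphism group $\Aut(X)$ is amenable when $P_X(n)=o(n^2/\log^2 n)$, and Pavlov and Schmieding relaxed the hypothesis to $P_X(n)=o(n^2/\log n)$. We give a one page proof of both results, based on a greedy covering of the language of $X$. We further show, by a linear version of the same argument, that $\liminf P_X(n)/n^2=0$ suffices.
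\end{abstract}

\maketitle

\section{Amenability and word complexity}

The automorphisms of a subshift $(X,\sigma)$ are the homeomorphisms of $X$ that commute with $\sigma$, and they form a countable group $\Aut(X)$. For an infinite mixing shift of finite type, this group has nonabelian free subgroups~\cite{BLR} and so is not amenable. The picture changes when the number $P_X(n)$ of words of length $n$ in $X$ grows slowly. If it grows linearly, then finitely generated subgroups of $\Aut(X)$ are virtually abelian~\cite{CKlin}. If $X$ is minimal and $\log P_X(n)=o(n^\beta)$ for some $\beta<1/2$, then $\Aut(X)$ is amenable~\cite{CKmin}.

With no dynamical assumption on $X$, Cyr and Kra~\cite{CK} proved amenability when $P_X(n)=o(n^2/\log^2n)$. They use words with long unique extensions, a descending chain of subshifts, and finite groups of automorphisms that preserve occurrences of these words. The simplest proof we know of is due to Pavlov and Schmieding~\cite{PS}, who also gained a logarithm. We give a shorter proof of their form of the theorem, which contains that of Cyr and Kra (the definitions are in Section~\ref{sec:background}):

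\begin{theorem}\label{th:main}
If $(X,\sigma)$ is a subshift with $P_X(n)=o(n^2/\log n)$, and in particular if $P_X(n)=o(n^2/\log^2 n)$, then $\Aut(X)$ is amenable as a countable discrete group.
\end{theorem}

As in~\cite{PS}, we recognize an automorphism of given range from the images of a short list of words, and deduce subexponential growth. The simplification is in the list. Pavlov and Schmieding build theirs from the left and right special words, and a case analysis shows that any word it misses comes from an isolated periodic point. The size of their list is governed by $P_X(n+1)-P_X(n)$, so one must also find lengths at which this difference is small. Our list is chosen greedily: while some word is missed, add a longer word containing it. This needs no special words, differences of $P_X$, or isolated points, and it works at every length.

The idea that each step of such a process uses up about $n$ words of length comparable to $n$ appears in~\cite[Lemmas 4 and 5]{CK}, where it bounds the length of the chain of subshifts. Similar counts are used in data compression~\cite{RRRS,KNP}. Discarding the automorphisms that move finitely many points also goes back to~\cite{CK}. No result from these papers is used in our proofs.

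The remaining logarithm is the cost of recording the image of one word. It can be removed by counting dimensions in place of words:

\begin{theorem}\label{th:main2}
If $(X,\sigma)$ is a subshift with $\liminf_{n\to\infty}P_X(n)/n^2=0$, then $\Aut(X)$ is amenable as a countable discrete group.
\end{theorem}

Amenability in this range was left open in~\cite{CK}, and to our knowledge Theorem~\ref{th:main2} is new. It is proved separately, in Section~\ref{sec:subquadratic}. The proof of Theorem~\ref{th:main} is complete by the end of Section~\ref{sec:amenable}.

\section{Background}\label{sec:background}

\subsection{Subshifts}
Fix a finite alphabet $\A$, and let $\sigma$ act on $\A^\Z$ by $(\sigma x)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed set $X\subset\A^\Z$ with $\sigma X=X$. For a finite interval $I\subset\Z$, write $x_I$ for the word that $x$ spells on $I$. We say that $x$ has \emph{period $p\geq1$ on an interval $I$} if $x_i=x_{i+p}$ whenever $i,i+p\in I$, and that $x$ has \emph{period $p$} if this holds for $I=\Z$. Periods of words are defined in the same way.

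\subsection{Complexity}
Let $\mathcal L_n(X)$ be the set of words of length $n$ that occur in points of $X$. The \emph{complexity function} $P_X(n)=|\mathcal L_n(X)|$ is nondecreasing and submultiplicative.

\subsection{The automorphism group}
By the Curtis--Hedlund--Lyndon Theorem~\cite{H}, every $\varphi\in\Aut(X)$ has a \emph{range} $R\in\N$, meaning that $(\varphi x)_i$ is obtained from $x_{[i-R,i+R]}$ by a fixed local rule. Sliding this rule along a word $v\in\mathcal L_n(X)$ with $n>2R$ produces a word $\varphi(v)\in\mathcal L_{n-2R}(X)$. Ranges add under composition.

\subsection{Amenability}\label{sec:criterion}
A countable group is amenable if all of its finitely generated subgroups are. In particular, locally finite groups are amenable. Finitely generated groups of subexponential growth are amenable, and amenability is preserved by extensions (for all of these facts, see~\cite[Chapters 4 and 6]{CC}).

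Throughout, $G$ is a finitely generated subgroup of $\Aut(X)$, and $S$ is a finite symmetric generating set of $G$ containing the identity. We fix a common range $r\geq1$ for the elements of $S$, so that those of $S^k$ have range $rk$. By the facts above, $\Aut(X)$ is amenable if every such $G$ has the following property:
\begin{equation}\label{eq:criterion}
\text{$G$ has a locally finite normal subgroup $K$ such that $S^k$ meets $e^{o(k)}$ cosets of $K$.}
\end{equation}

\section{Technical Lemmas}

Let $F_m\subset X$ be the finite set of points having a period $p\leq m$. We begin by extending a word so that its surroundings do not repeat:

\begin{lemma}\label{lem:extend}
Let $u$ be a word of length $m$ occurring in a point $x\in X\setminus F_m$. There is a word $v\in\mathcal L_{4m}(X)$ whose $m+1$ subwords of length $3m$ are distinct and all contain $u$.
\end{lemma}

\begin{proof}
Extend an occurrence of $u$ in $x$ by $m$ letters on the left and $2m$ on the right. Every subword of length $3m$ of the result contains this occurrence, so we are done unless two of them are equal. In that case $x$ has a period $p\leq m$ on an interval of length at least $3m$ that contains the occurrence. Enlarge it to a maximal interval $I$ on which $x$ has period $p$.

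Since $x\notin F_m$, we have $I\neq\Z$. By left-right symmetry, assume that $I$ has a largest element $b$. Translating the occurrence of $u$ by a multiple of $p$ shows that $u$ occurs in $x_{(b-2m,b]}$. Take $v=x_{(b-3m,b+m]}$. Its subwords of length $3m$ all contain $x_{(b-2m,b]}$. They are distinct because their longest prefixes of period $p$ end at $b$, and so have lengths $3m,3m-1,\dots,2m$.
\end{proof}

Applying this repeatedly gives the covering:

\begin{lemma}\label{lem:cover}
For every $m\in\N$ there are $s\leq P_X(3m)/m$ words $v_1,\dots,v_s\in\mathcal L_{4m}(X)$ such that each word of length $m$ occurring in a point of $X\setminus F_m$ is a subword of some $v_i$.
\end{lemma}

\begin{proof}
As long as some such word $u$ occurs in none of $v_1,\dots,v_{i-1}$, let $v_i$ be the extension of $u$ given by Lemma~\ref{lem:extend}. Its $m+1$ subwords of length $3m$ contain $u$, so they too occur in none of $v_1,\dots,v_{i-1}$. Each step thus uses more than $m$ new elements of $\mathcal L_{3m}(X)$, and there are at most $P_X(3m)/m$ steps.
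\end{proof}

\section{Amenability of $\Aut(X)$}\label{sec:amenable}

It remains to count the possible images of these words.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We verify~\eqref{eq:criterion}. Let $K$ be the normal subgroup of $G$ consisting of the elements that move only finitely many points of $X$. Finitely many elements of $K$ permute a common finite set and fix its complement, so $K$ is locally finite.

Fix $k$, set $m=2rk+1$, and take $v_1,\dots,v_s$ from Lemma~\ref{lem:cover}. Regard the elements of $S^k$ as having range $rk$, so that their local rules read words of length $m$. If $\varphi,\psi\in S^k$ satisfy $\varphi(v_i)=\psi(v_i)$ for all $i$, then their local rules agree on every word of length $m$ occurring in a point of $X\setminus F_m$. Hence $\varphi=\psi$ outside the finite set $F_m$, and $\varphi K=\psi K$. There are at most $P_X(4m)$ possibilities for each $\varphi(v_i)$, so the number of cosets of $K$ met by $S^k$ is at most
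\[
P_X(4m)^{P_X(3m)/m}=\exp\bigl(O(\log m)\cdot o(m/\log m)\bigr)=e^{o(k)}. \qedhere
\]
\end{proof}

\section{Shifts of subquadratic growth}\label{sec:subquadratic}

To prove Theorem~\ref{th:main2}, we replace the list of words by a list of points whose size does not depend on $k$. We let polynomials in the shift act on functions, a point of view familiar from the work of Kari and Szabados~\cite{KS} on Nivat's conjecture.

Regard $\A$ as a subset of $\Q$. The locally constant functions $X\to\Q$ form a $\Q[t]$-module $\mathcal C$, where $tf=f\circ\sigma$. For $\varphi\in\Aut(X)$, the map $f\mapsto f\circ\varphi$ is an automorphism of this module. Call $f\in\mathcal C$ \emph{periodic} if $t^qf=f$ for some $q\geq1$. The classical argument of Morse and Hedlund~\cite{MH} gives a substitute for Lemma~\ref{lem:extend}:

\begin{lemma}\label{lem:pair}
If $f\in\mathcal C$ is not periodic and $n\in\N$, then there are $x,y\in X$ with $f(x)\neq f(y)$ and $f(\sigma^jx)=f(\sigma^jy)$ for $-n\leq j<0$.
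\end{lemma}

\begin{proof}
Otherwise, in the sequences $(f(\sigma^jx))_{j\in\Z}$, any $n$ consecutive terms determine the next. Let $N$ be the number of blocks of length $n$ in these sequences. Among any $N+1$ consecutive blocks two are equal, and from there on the sequence has period $N!$. As we may start arbitrarily far to the left, $t^{N!}f=f$.
\end{proof}

If $af=0$ for a nonzero $a\in\Q[t]$, then $f$ satisfies a linear recurrence along orbits, and so is periodic by Lemma~\ref{lem:pair}. Thus the periodic functions are exactly the torsion submodule $\mathcal T$ of $\mathcal C$. The next lemma is the linear form of Lemma~\ref{lem:cover}:

\begin{lemma}\label{lem:test}
Let $E\subset\mathcal C$ be finite, and let $V_n$ be the $\Q$-span of $\{t^je\colon e\in E,\ 0\leq j\leq n\}$. For every $n\in\N$ there is a set $Z\subset X$ with $|Z|\leq4|E|$ such that any $f\in V_n$ satisfying
\begin{equation}\label{eq:vanish}
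f(\sigma^jz)=0\quad\text{for all $z\in Z$ and $|j|\leq n$}
\end{equation}
is periodic.
\end{lemma}

\begin{proof}
Start with $Z=\varnothing$. At step $i$, if some nonperiodic $f_i\in V_n$ satisfies~\eqref{eq:vanish} for the current set $Z$, add to $Z$ the points $x_i,y_i$ that Lemma~\ref{lem:pair} gives for $f_i$.

After $s$ steps, the functions $t^jf_i\in V_{2n}$, for $1\leq i\leq s$ and $0\leq j\leq n$, are linearly independent. Indeed, in a nontrivial relation among them, take the least $i$ that appears, and then the greatest $j$ that appears with this $i$. Evaluate the relation at $\sigma^{-j}x_i$ and at $\sigma^{-j}y_i$, and subtract. The terms with larger $i$ vanish by~\eqref{eq:vanish}, and those with the same $i$ and smaller $j$ cancel. What remains is a nonzero multiple of $f_i(x_i)-f_i(y_i)$, a contradiction.

Therefore $s(n+1)\leq\dim V_{2n}\leq(2n+1)|E|$, and there are at most $2|E|$ steps.
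\end{proof}

The complexity hypothesis lets us use a single set $E$ for all of $G$.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Again we verify~\eqref{eq:criterion}. Define $\xi\in\mathcal C$ by $\xi(x)=x_0$. Let $M_k$ be the submodule generated by $\{\xi\circ\varphi\colon\varphi\in S^k\}$, and let $d_k$ be its rank. Choose $d_k$ of these generators that are independent over $\Q[t]$, and multiply them by $1,t,\dots,t^{k-1}$. This yields $kd_k$ linearly independent functions of $x_{[-rk,rk+k)}$, so
\[
kd_k\leq P_X\bigl((2r+1)k\bigr).
\]
By the hypothesis and the monotonicity of $P_X$, we have $d_k<k$ for some $k$. Since $d_0\leq d_1\leq\cdots$, it follows that $d_\ell=d_{\ell+1}$ for some $\ell$. Hence $aM_{\ell+1}\subset M_\ell$ for some nonzero $a\in\Q[t]$.

Let $E=\{\xi\circ\varphi\colon\varphi\in S^\ell\}$, and define $V_n$ as in Lemma~\ref{lem:test}, so that $M_\ell=\bigcup_nV_n$. Choose $c\in\N$ such that $a\,(e\circ\varphi)\in V_c$ for all $e\in E$ and $\varphi\in S$. Then $a\,(V_n\circ\varphi)\subset V_{n+c}$ for $\varphi\in S$, and by induction
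\begin{equation}\label{eq:degree}
a^k(e\circ\varphi)\in V_{ck}\quad\text{for all $e\in E$ and $\varphi\in S^k$.}
\end{equation}
Set $M=\bigcup_kM_k$, and let $K$ be the kernel of the action of $G$ on $M/(M\cap\mathcal T)$. Since $\xi\in E$, it follows from~\eqref{eq:degree} that every element of $M$ is carried into $M_\ell$ by a power of $a$. Thus $\varphi,\psi\in G$ lie in the same coset of $K$ whenever $e\circ\varphi-e\circ\psi\in\mathcal T$ for all $e\in E$.

Fix $k\geq1$, take $Z$ from Lemma~\ref{lem:test} with $n=ck$, and set $C=c+\deg a+r\ell$. Suppose that $\varphi,\psi\in S^k$ and that $\varphi z$ and $\psi z$ agree on $[-Ck,Ck]$ for every $z\in Z$. For each $e\in E$, the function $a^k(e\circ\varphi-e\circ\psi)$ then satisfies~\eqref{eq:vanish}, and it lies in $V_{ck}$ by~\eqref{eq:degree}. So it belongs to $\mathcal T$, and hence so does $e\circ\varphi-e\circ\psi$. It follows that $S^k$ meets at most
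\[
P_X(2Ck+1)^{4|E|}
\]
cosets of $K$. This is $e^{o(k)}$, since the hypothesis and submultiplicativity give $\log P_X(n)=o(n)$.

Finally, we check that $K$ is locally finite. Let $H\subset K$ be a finitely generated subgroup. Choose $q$ such that $t^q$ fixes $\xi\circ\varphi-\xi$ for each $\varphi$ in a finite symmetric generating set of $H$. For these $\varphi$ and all $x\in X$, the coordinatewise difference $\varphi x-x$ has period $q$. By telescoping, the same is true for all $\varphi\in H$. Thus $\varphi x$ is determined by $x$ and $(\varphi x)_{[0,q)}$, and every $H$-orbit has at most $|\A|^q$ points. Being finitely generated, $H$ has only finitely many homomorphisms to the symmetric group on $|\A|^q$ letters. The intersection of their kernels has finite index in $H$ and fixes every point of $X$, so $H$ is finite.
\end{proof}

\end{document}
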